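\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dx}{C(X,I)}
\newcommand{\dy}{C(Y,I)}
\newcommand{\fxy}{\varphi:\dx\to\dy}
\newcommand{\N}{\mathbb{N}}

\title[Homomorphisms with dense range]{Homomorphisms with dense range between semigroups and lattices of interval-valued continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo determined the compact spaces $X$ for which $C(X,I)$ has a nonstandard multiplicative bijection. We extend his theorem to maps that need not be bijective or multiplicative. A nonstandard lattice homomorphism $C(X,I)\to C(Y,I)$ with dense range exists if and only if, for some cozero-set $Z$ of $X$, the space $Y$ embeds in $\beta Z$ with image not contained in $Z$. It can then be chosen surjective, or multiplicative. We describe all the multiplicative homomorphisms of this kind and all the bijective ones. We also solve Araujo's problem with an arbitrary continuous t-norm in place of the product.
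\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be nonempty compact Hausdorff spaces, and let $I=[0,1]$. The set $\dx$ of continuous maps from $X$ to $I$ is a semigroup under the pointwise product and a lattice under the pointwise order. Marovt \cite{M1} showed that, if $X=Y$ is first countable, each multiplicative bijection $\fxy$ has the form
\begin{equation}\label{power}
\varphi(f)(y)=f(\mu(y))^{p(y)},
\end{equation}
with $\mu$ a homeomorphism and $p$ positive and continuous. His conjecture that this holds for all compact spaces was disproved by Ercan and \"Onal \cite{EO} and by Araujo \cite{A}. The main theorem of \cite{A} says that a multiplicative bijection not of the form \eqref{power} exists exactly when $X$ is homeomorphic to $Y$ and $Y=\beta Z$ for a subset $Z$ that is not pseudocompact.

Multiplicative bijections are automatically lattice isomorphisms \cite{CCEO}, and the continuity of lattice isomorphisms is an older problem, going back to Kaplansky \cite{K1,K2}. For automorphisms of $C(X,\mathbb R)$ it was settled by It\^o \cite{It}, and the exceptional spaces are the same as Araujo's. Isomorphisms of the lattices $\dx$ are studied in \cite{M2,ES1,ES2}, and homomorphisms of the lattices $C(X,\mathbb R)$ in \cite{LS,C}. As far as we know, exact characterizations have been given only for bijections.

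Here we obtain one for all lattice homomorphisms (maps preserving $\vee$ and $\wedge$) whose range is uniformly dense. We call such a map {\em standard} if there are an embedding $\mu:Y\to X$ and a continuous $t:Y\times I\to I$ with
$$\varphi(f)(y)=t\bigl(y,f(\mu(y))\bigr)\qquad (f\in\dx,\ y\in Y).$$
This is equivalent to the continuity of $\varphi$ (Lemma~\ref{jump}). If $\varphi$ is also multiplicative, each $t(y,\cdot)$ is a nonconstant continuous multiplicative self-map of $I$, hence a power, and we are back to \eqref{power}.

Theorem~\ref{main} identifies the pairs $(X,Y)$ that admit a nonstandard homomorphism. The new difficulty is that $Y$ need not embed in $X$, and there may be no point of $Y$ at which a pointwise formula holds (Example~\ref{nstar}). We show that $Y$ does always embed in the Stone-\v Cech compactification of a cozero-set of $X$. The same argument yields a list of all lattice isomorphisms (Theorem~\ref{iso}). From it we derive the analogue of Araujo's theorem for every continuous t-norm, where three different answers occur (Theorem~\ref{tnorm}).

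We identify numbers with constant functions, and write $\{f<g\}$ for $\{x:f(x)<g(x)\}$. The following facts will be used freely (see \cite{GJ}). A cozero-set $Z$ of $X$ is locally compact and $\sigma$-compact, hence paracompact, normal, and open in $\beta Z$. A continuous map $k$ from $Z$ to a compact space has an extension $k^\beta$ to $\beta Z$. The extension $\pi:\beta Z\to X$ of the inclusion sends $\beta Z\setminus Z$ into $X\setminus Z$, and $X=\beta Z$ means that $\pi$ is a homeomorphism. If $Z\subset Z'\subset\beta Z$, then $\beta Z'=\beta Z$. If moreover $Z'$ is normal, then the closure in $\beta Z$ of a closed subset $D$ of $Z'$ is $\beta D$, and disjoint closed subsets of $Z'$ have disjoint closures.

\section{Main results}

We begin with the multiplicative homomorphisms, which can be written down explicitly.

\begin{thm}\label{mult}
A map $\fxy$ is a multiplicative lattice homomorphism with dense range if and only if
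\begin{equation}\label{form}
\varphi(f)=\bigl(f^p|_Z\bigr)^\beta\circ\nu\qquad(f\in\dx),
\end{equation}
where $p:X\to[0,+\infty]$ is continuous, $Z=\{0<p<+\infty\}$, and $\nu:Y\to\beta Z$ is an embedding. With $\mu=\pi\circ\nu$, this map is
\begin{enumerate}
\item standard if and only if $\nu(Y)\subset Z$;
\item surjective if and only if $\mu^{-1}(\mu(y))=\{y\}$ for every $y$ in the closure of $\nu^{-1}(Z)$;
\item bijective if and only if $\nu$ is onto and $X=\beta Z$.
\end{enumerate}
\end{thm}

Araujo's theorem follows from (1) and (3). Indeed, a proper dense cozero-set is not pseudocompact. Conversely, if $X=\beta Z_0$ and $u\ge1$ is continuous and unbounded on $Z_0$, then $Z=\{(1/u)^\beta>0\}$ is a proper cozero-set with $X=\beta Z$.

The next theorem is our main result.

\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item There is a nonstandard lattice homomorphism $\dx\to\dy$ with dense range.
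\item There is one that is surjective.
\item There is one that is multiplicative.
\item There are a cozero-set $Z$ of $X$ and an embedding $\nu:Y\to\beta Z$ with $\nu(Y)\not\subset Z$.
\end{enumerate}
\end{thm}

\begin{rem}
Neither hypothesis in (1) can be dropped, even for multiplicative maps. Fix $x_0\in X$, and let $\chi(f)$ be $1$ if $f(x_0)=1$ and $0$ otherwise. For all $X$ and $Y$, this is a discontinuous multiplicative lattice homomorphism into $\dy$. If $X$ is obtained by adding an isolated point $x_0$ to an arbitrary $Y$, then $f\mapsto\chi(f)f|_Y$ is a discontinuous multiplicative surjection.
\end{rem}

We turn to bijections. A lattice isomorphism is known to act by increasing homeomorphisms of $I$ at the points of a dense $G_\delta$-set \cite{C,ES1}. The next theorem says exactly which families of homeomorphisms occur. Let $\mathcal M$ be the set of maximal chains of $I^2$ for the coordinatewise order, that is, of nondecreasing arcs from $(0,0)$ to $(1,1)$, with the Hausdorff metric. For $\Gamma\in\mathcal M$, let $\ell(\Gamma)$ be the greatest length of a horizontal or vertical segment in $\Gamma$. Thus $\ell(\Gamma)=0$ means that $\Gamma$ is the graph of a homeomorphism.

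\begin{thm}\label{iso}
The relation
\begin{equation}\label{graph}
\bigl(f(\mu(y)),\varphi(f)(y)\bigr)\in\Gamma_y\qquad(f\in\dx,\ y\in Y)
\end{equation}
defines a one-to-one correspondence between the lattice isomorphisms $\fxy$ and the pairs $(\mu,\Gamma)$ in which $\mu:Y\to X$ is a homeomorphism, $\Gamma:Y\to\mathcal M$ is continuous, and
$$Y=\beta\{y\in Y:\ell(\Gamma_y)<\varepsilon\}\quad\text{for every }\varepsilon>0.$$
\end{thm}

Finally we change the product. An {\em interval semigroup} is a pair $S=(I,*)$, where $*$ is continuous and associative, $0$ is a zero and $1$ is an identity. These operations are the continuous t-norms. The closures of the components of the set of non-idempotents are called {\em blocks}. Mostert and Shields \cite[Theorem B]{MS} proved the following.
\begin{itemize}
\item Each block is a subsemigroup. An increasing homeomorphism onto $I$ carries its operation either to the product or to $\max(r+s-1,0)$. In the second case we call the block {\em nilpotent}.
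\item If no block contains both $r$ and $s$, then $r*s=\min(r,s)$.
\end{itemize}
In particular, $*$ is commutative and nondecreasing. We say that $S$ is {\em flexible} if it has a block that is not nilpotent or a nondegenerate interval of idempotents. We write $C(X,S)$ for $\dx$ with the pointwise operation $*$.

\begin{thm}\label{tnorm}
Let $S$ and $S'$ be interval semigroups.
\begin{enumerate}
\item Every semigroup isomorphism $C(X,S)\to C(Y,S')$ is a lattice isomorphism. One exists if and only if $X$ is homeomorphic to $Y$ and $S$ is isomorphic to $S'$.
\item There is a nonstandard semigroup isomorphism $C(X,S)\to C(Y,S)$ if and only if $X$ is homeomorphic to $Y$, and $Y=\beta Z$ for a subset $Z$ such that
\begin{enumerate}
\item $S$ is flexible and $Z$ carries an unbounded continuous real-valued function, or
\item $S$ has a nontrivial automorphism and $Z$ carries an unbounded continuous integer-valued function.
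\end{enumerate}
\item Given $Y$, there exist a compact $X$ and a nonstandard $*$-preserving lattice homomorphism $C(X,S)\to C(Y,S)$ with dense range if and only if $Y$ embeds in $\beta Z$, with image not contained in $Z$, for some locally compact, $\sigma$-compact space $Z$.
\end{enumerate}
\end{thm}

For the product, (2) is Araujo's theorem. For the minimum it is the interval-valued form of It\^o's. For $\max(r+s-1,0)$ all isomorphisms are standard. Suppose now that the blocks of $S$ are nilpotent and form a two-sided sequence covering $(0,1)$. The shift is then an automorphism, so $C(\beta\N,S)$ has nonstandard automorphisms. But $C(\beta\mathbb R,S)$ has none, since $Z$ is connected whenever $\beta Z$ is.

\section{Further results and proofs}

A lattice homomorphism with dense range satisfies $\varphi(0)=0$ and $\varphi(1)=1$. The first two lemmas are versions of known facts \cite{K1,K2,C,ES1}, and we include their short proofs.

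\begin{lem}\label{supp}
Let $\fxy$ be a lattice homomorphism with $\varphi(0)=0$ and $\varphi(1)=1$. For each $y\in Y$ there is a unique $\mu(y)\in X$ such that
\begin{equation}\label{local}
f\le g\text{ near }\mu(y)\ \Longrightarrow\ \varphi(f)(y)\le\varphi(g)(y).
\end{equation}
The map $\mu$, called the support map of $\varphi$, is continuous. If $\varphi$ is bijective, then $\mu$ is a homeomorphism.
\end{lem}

\begin{proof}
There is $x\in X$ such that $\varphi(v)(y)=1$ whenever $v=1$ near $x$. Otherwise compactness would give $v_1,\dots,v_n$ with supremum $1$ and $\varphi(v_i)(y)<1$ for all $i$. If $f\le g$ on an open set $U\ni x$, take $v=1$ near $x$ and $v=0$ off $U$. Then $f\wedge v\le g$, which gives \eqref{local} with $\mu(y)=x$. Two different points cannot both satisfy \eqref{local}, as some function is $0$ near one and $1$ near the other.

Given an open set $U\ni\mu(y)$, take $v=1$ near $\mu(y)$ with support in $U$. By \eqref{local}, $\{\varphi(v)>0\}$ is a neighborhood of $y$ that $\mu$ sends into $U$. So $\mu$ is continuous.

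Let $\varphi$ be bijective, and let $\mu'$ be the support map of $\varphi^{-1}$. If $g\le g'$ near $\mu'(\mu(y))$, then $\varphi^{-1}(g)\le\varphi^{-1}(g')$ near $\mu(y)$, so $g(y)\le g'(y)$. Hence $\mu'\circ\mu$ is the identity, and by symmetry so is $\mu\circ\mu'$.
\end{proof}

From now on $\mu$ denotes the support map, and we put $t_y(c)=\varphi(c)(y)$ for $c\in I$. The function $t_y$ is nondecreasing and fixes $0$ and $1$. With the conventions $t_y(0-)=0$ and $t_y(1+)=1$, comparison with constants in \eqref{local} gives
\begin{equation}\label{between}
t_y(c-)\le\varphi(f)(y)\le t_y(c+),\qquad\text{where }c=f(\mu(y)).
\end{equation}
Since $t_y(c+)\le t_y(c'-)$ for $c<c'$, it follows that, for every $c\in I$,
\begin{equation}\label{inside}
t_y(c-)<\varphi(f)(y)<t_y(c+)\ \Longrightarrow\ f(\mu(y))=c.
\end{equation}

\begin{lem}\label{jump}
For a lattice homomorphism $\varphi$ with dense range, the following are equivalent: $\varphi$ is standard; $\varphi$ is continuous; every $t_y$ is continuous.
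\end{lem}

\begin{proof}
Each condition clearly implies the next. Assume the last one. The function $t(y,c)=t_y(c)$ is separately continuous and monotone in $c$, hence continuous, and $\varphi(f)(y)=t(y,f(\mu(y)))$ by \eqref{between}. If $\mu(y)=\mu(y')$, the pairs $(\varphi(f)(y),\varphi(f)(y'))$ form a chain. A chain is not dense in $I^2$, so $y=y'$.
\end{proof}

All our theorems rest on the following lemma.

\begin{lem}\label{key}
Let $\fxy$ be a lattice homomorphism with dense range. Let $a\le b$ in $\dx$ satisfy $0<\varphi(a)<\varphi(b)<1$ at every point of $Y$, and put $Z=\{a<b\}$. There is an embedding $\nu:Y\to\beta Z$ with the following properties.
\begin{enumerate}
\item $\pi\circ\nu=\mu$.
\item For each $y\in Y$ and each neighborhood $W$ of $\nu(y)$ there is $b'\in\dx$ with $a\le b'\le b$, $\{a<b'\}\subset W\cap Z$, and $\varphi(b')(y)=\varphi(b)(y)$.
\item If $\varphi$ is bijective, then $\nu$ is onto and $X=\beta Z$.
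\end{enumerate}
\end{lem}

\begin{proof}
For $k\in C(\beta Z,I)$, let $Jk$ be $a+k(b-a)$ on $Z$ and $a$ elsewhere. Then $J$ is a lattice isomorphism onto $\{f\in\dx:a\le f\le b\}$. Hence
$$\psi(k)=\frac{\varphi(Jk)-\varphi(a)}{\varphi(b)-\varphi(a)}$$
defines a lattice homomorphism $C(\beta Z,I)\to\dy$ that preserves $0$ and $1$. Let $\nu$ be its support map.

Suppose that $\pi(\nu(y))\ne\mu(y)$, and take $v\in\dx$ equal to $1$ near the first point and to $0$ near the second. Since $v\circ\pi=1$ near $\nu(y)$, we have $\psi(v\circ\pi)(y)=1$. Since $J(v\circ\pi)=a$ near $\mu(y)$, we also have $\psi(v\circ\pi)(y)=0$. This contradiction proves (1). For (2), take $b'=Jv$, where $v=1$ near $\nu(y)$ and $v=0$ off $W$. If $\varphi$ is bijective, so is $\psi$. Then $\nu$, $\mu$ and $\pi=\mu\circ\nu^{-1}$ are homeomorphisms, which proves (3).

It remains to show that $\nu$ is injective. Let $y_0\ne y_1$. By density of the range there is $f$ with
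$$\varphi(f)(y_0)<\varphi(a)(y_0),\qquad\varphi(f)(y_1)>\varphi(b)(y_1).$$
Define $k$ by $Jk=(f\vee a)\wedge b$. We claim that $k(\nu(y_0))=0$ and $k(\nu(y_1))=1$.

Suppose that $k(\nu(y_0))>0$, and take $b'$ as in (2) for $y_0$ and $W=\{k>0\}$. Then $b'=a$ wherever $f\le a$. So the continuous function $w=b'-(a-f)^+$ equals $f$ where $f\le a$, and $b'$ elsewhere. Thus $w\in\dx$ and
$$w\vee a=b',\qquad w\wedge a=f\wedge a.$$
The first identity forces $\varphi(w)(y_0)>\varphi(a)(y_0)$, and the second forces $\varphi(w)(y_0)<\varphi(a)(y_0)$, a contradiction.

Suppose that $k(\nu(y_1))<1$. Take $a'=Jv$, where $v=0$ near $\nu(y_1)$ and $v=1$ on $\{k=1\}$. Then $\varphi(a')(y_1)=\varphi(a)(y_1)$, and $a'=b$ wherever $f\ge b$. Now $w=a'+(f-b)^+$ belongs to $\dx$, with $w\wedge b=a'$ and $w\vee b=f\vee b$. So $\varphi(w)(y_1)$ is both smaller and larger than $\varphi(b)(y_1)$. This proves the claim.
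\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
Let $\varphi$ be a multiplicative lattice homomorphism with dense range. Choose $h$ with $0<\varphi(h)<1$ on $Y$, and apply Lemma~\ref{key} to $a=h^2$ and $b=h$, so that $Z=\{0<h<1\}$.

\smallskip
{\bf Claim.} {\em If $f\le g$ on $W\cap Z$ for a neighborhood $W$ of $\nu(y)$, then $\varphi(f)(y)\le\varphi(g)(y)$.}
\smallskip

Suppose that $\varphi(f)(y)>\varphi(g)(y)$. Replacing $f$ by $f\vee g$, we may assume that $g\le f$, with equality on $W\cap Z$. Take $b'$ as in Lemma~\ref{key}(2). At each point of $X$ we have $f=g$ or $a=b'$, and therefore
$$fb'=(fa)\vee(gb').$$
This is impossible, because at $y$ both $\varphi(f)\varphi(a)$ and $\varphi(g)\varphi(b')$ are strictly smaller than $\varphi(f)\varphi(b')$. So the claim holds.

Given $f$, let $\lambda:\beta Z\to[0,+\infty]$ extend $\log f/\log h$. For positive rationals $q$ we have $\varphi(h^q)=\varphi(h)^q$. On $Z$, $f\ge h^q$ where $\lambda<q$, and $f\le h^q$ where $\lambda>q$. The claim therefore gives
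$$\varphi(f)(y)=\varphi(h)(y)^{\lambda(\nu(y))}.$$
As $\nu$ is an embedding, there is a continuous $\omega:\beta Z\to(0,+\infty)$ with $\omega\circ\nu=-\log\varphi(h)$. Put $p=-\omega/\log h$ on $Z$, $p=0$ where $h=0$, and $p=+\infty$ where $h=1$. This function is continuous on $X$, because $\omega$ and $1/\omega$ are bounded. On $Z$ we have $f^p=e^{-\omega\lambda}$, so \eqref{form} holds.

Conversely, \eqref{form} always defines a multiplicative lattice homomorphism, and its support map is $\pi\circ\nu$. For the rest of the proof we identify $Y$ with $\nu(Y)$. For $k\in C(Z,I)$, let $\widehat k$ be $k^{1/p}$ on $Z$, $0$ where $p=0$, and $1$ where $p=+\infty$. Every $g\in\dy$ with $0<g<1$ has a continuous extension $k:\beta Z\to(0,1)$. Then $\widehat k$ is continuous and $\varphi(\widehat k)=g$. So the range is dense.

(1) If $Y\subset Z$, then $\varphi$ is clearly standard. If $y\in Y\setminus Z$, then $p(\mu(y))\in\{0,+\infty\}$. So $t_y$ is constant on $(0,1)$, hence discontinuous.

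(2) Let $R=Y\cap Z$, and let $Y_0$ be its closure in $Y$. Suppose that $y\in Y_0$ and $y'\ne y$ satisfy $\mu(y)=\mu(y')=x$. Then $x\notin Z$. If $p(x)=+\infty$ and $\varphi(f)=0$ near $y$, then $f$ vanishes at the points of $R$ near $y$. So $f(x)=0$, and hence $\varphi(f)(y')=0$. Likewise, if $p(x)=0$ and $\varphi(f)=1$ near $y$, then $f(x)=1$ and $\varphi(f)(y')=1$. In either case $\varphi$ is not surjective.

Assume now the condition in (2), and let $g\in\dy$. As $R$ is closed in $Z$, we have $Y_0=\beta R$, and $\mu$ embeds $Y_0$ in $X$. So some $f_0\in\dx$ equals $g^{1/p}$ on $R$, and $\varphi(f_0)=g$ on $Y_0$.

Next extend $g$ to $k\in C(\beta Z,I)$, and define on $Z$
$$\eta=\frac{\sqrt p}{1+p}\le\frac12,\qquad k_1=(k\vee\eta)\wedge(1-\eta).$$
We have $\eta^{1/p}\to1$ as $p\to+\infty$, and $(1-\eta)^{1/p}\to0$ as $p\to0$. Hence $f_1=\widehat{k_1}$ is continuous. Since $\eta^\beta$ vanishes off $Z$, we have $\varphi(f_1)=g$ on $Y\setminus Z$.

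The set $U=\{\varphi(f_0)\ne g\}$ is $\sigma$-compact and misses $Y_0$ and $Z$. Thus $R$ and $U$ are disjoint closed subsets of the space $Z\cup U$, which is $\sigma$-compact and so normal. It follows that $Y_0\cap\overline U=\emptyset$, and by hypothesis $\mu(Y_0)\cap\mu(\overline U)=\emptyset$. Take $v\in\dx$ with $v=1$ near $\mu(Y_0)$ and $v=0$ near $\mu(\overline U)$, and let $f=vf_0+(1-v)f_1$. By \eqref{local}, $\varphi(f)=g$ on $Y_0\cup U$. At the remaining points $\varphi(f_0)=\varphi(f_1)=g$, so $\varphi(f)=g$ there too, because $f_0\wedge f_1\le f\le f_0\vee f_1$.

(3) If $\varphi$ is bijective, then $\mu=\pi|_Y$ is a homeomorphism onto $X$. This forces $Z\subset Y$, so $Y=\beta Z$ and $\pi$ is a homeomorphism. The converse holds because $f\mapsto f^p$ is a bijection of $C(Z,I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of (2) and (3) implies (1). Assume (1). By Lemma~\ref{jump}, $t_y(c-)<t_y(c+)$ for some $y$ and $c$. By density there are $a,b\in\dx$ with
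$$t_y(c-)<\varphi(a)<\varphi(b)<t_y(c+)\quad\text{on }Y.$$
Replacing $b$ by $a\vee b$, we may assume that $a\le b$. Let $Z$ and $\nu$ be as in Lemma~\ref{key}. By \eqref{inside}, $a(\mu(y))=c=b(\mu(y))$. Thus $\pi(\nu(y))\notin Z$, so $\nu(y)\notin Z$ and (4) holds.

Assume (4), and write $Z=\{\rho>0\}$ with $\rho\in\dx$. Theorem~\ref{mult} with $p=1/\rho$ gives (3). For (2), consider the lattice homomorphism
$$\varphi(f)=\bigl(\min(1,f/\rho)|_Z\bigr)^\beta\circ\nu.$$
Each $g\in\dy$ equals $k\circ\nu$ for some $k\in C(\beta Z,I)$. It is therefore the image of the function $\rho k$, extended by $0$ off $Z$. If $\nu(y)\notin Z$, then $t_y(c)=1$ for all $c>0$, so $\varphi$ is not standard.
\end{proof}

The next corollary applies in particular to Marovt's first countable spaces.

\begin{cor}
Suppose that $Y$ contains no copy of $\beta\N$. Then every lattice homomorphism $\dx\to\dy$ with dense range is standard, for every $X$, if and only if $Y$ has no isolated points.
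\end{cor}

\begin{proof}
If $y$ is isolated, let $Z$ be the topological sum of $Y\setminus\{y\}$ and $\N$, and let $X=\beta Z$. Sending $y$ to a point of $\beta\N\setminus\N$, we obtain condition (4) of Theorem~\ref{main}.

Conversely, suppose that $Y$ has no isolated points and that (4) holds, with $Y\subset\beta Z$. If $Y\cap Z$ is not compact, it contains a countably infinite discrete set $D$ that is closed in $Z$. If $Y\cap Z$ is compact, then $Y\setminus Z$ is nonempty and open in $Y$, hence infinite, and it contains a countably infinite discrete set $D$. In both cases $D$ is closed in the normal space $Z\cup D$. Its closure is then a copy of $\beta\N$ in $Y$, a contradiction.
\end{proof}

\begin{ex}\label{nstar}
Let $\N^*=\beta\N\setminus\N$. Every infinite compact $X$ has a noncompact cozero-set $Z=\{\rho>0\}$, and then $\beta Z\setminus Z$ contains a copy of $\N^*$. Theorem~\ref{mult} with $p=1/\rho$ gives a multiplicative lattice homomorphism of $\dx$ onto $C(\N^*,I)$ for which no $t_y$ is continuous. For $X=\N\cup\{\infty\}$ one can take the map that sends $f$ to the sequence $(f(n)^n)$, which appears in \cite{A}, followed by passage to $\N^*$. Its support map is constant.

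Now take $X=\N^*$. This space has no proper dense cozero-set \cite[6S]{GJ}, so all lattice automorphisms of $C(\N^*,I)$ are standard by \eqref{inside} and Lemma~\ref{key}(3). Yet it has nonstandard surjective endomorphisms. Thus, even for self-maps, the class of exceptional spaces is strictly larger than Araujo's.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{iso}]
After a rotation by $45$ degrees, $\mathcal M$ becomes the set of graphs of $1$-Lipschitz functions on a fixed interval that vanish at both ends. So $\mathcal M$ is compact. Also, $\ell$ is upper semicontinuous. Hence, if $\Gamma$ is continuous, $Z_\varepsilon=\{y:\ell(\Gamma_y)<\varepsilon\}$ is a cozero-set. In both directions we use $\mu$ to identify $X$ with $Y$.

Let $\varphi$ be a lattice isomorphism. The set $\Gamma_y=\{(c,s):t_y(c-)\le s\le t_y(c+)\}$ is the only member of $\mathcal M$ that contains the graph of $t_y$, and \eqref{graph} holds by \eqref{between}. If $y_i\to y$, every cluster point of the net $(\Gamma_{y_i})$ contains the graph of $t_y$. So $\Gamma$ is continuous.

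Given $\varepsilon$, take an integer $n>2/\varepsilon$. Let $Z$ be the intersection of the finitely many sets
$$\{\varphi^{-1}(r)<\varphi^{-1}(s)\}\quad\text{and}\quad\{\varphi(r)<\varphi(s)\},$$
where $0<r<s<1$ are multiples of $1/n$. By Lemma~\ref{key}(3), applied to $\varphi$ and $\varphi^{-1}$, each of these open sets has Stone-\v Cech compactification $Y$. This property passes from open sets $Z_1,Z_2$ to $Z_1\cap Z_2$. Indeed, a bounded continuous function on $Z_1\cap Z_2$, multiplied by any cutoff supported in $Z_2$, extends by zero to $Z_1$ and then to $Y$. So the function itself extends to $Z_2$, and then to $Y$. Thus $Y=\beta Z$.

If $\Gamma_y$ contains a vertical segment of length $\varepsilon$, its interior contains points at two heights $r<s$ as above, and \eqref{graph} gives $\varphi^{-1}(r)(y)=\varphi^{-1}(s)(y)$. A horizontal segment gives $\varphi(r)(y)=\varphi(s)(y)$ in the same way. Hence $Z\subset Z_\varepsilon$, and $Y=\beta Z_\varepsilon$.

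Conversely, let $\Gamma$ be as in the statement. By Baire's theorem, $R=\bigcap_nZ_{1/n}$ is dense. For $y\in R$, $\Gamma_y$ is the graph of an increasing homeomorphism $\tau_y$. Fix $f$, and let $G_y=\{s:(f(y),s)\in\Gamma_y\}$. This is a nonempty closed interval, of length less than $\varepsilon$ when $y\in Z_\varepsilon$, and the set $G=\{(y,s):s\in G_y\}$ is closed. So each point of $Z_\varepsilon$ has a neighborhood on which all the sets $G_y$ lie within $\varepsilon$ of one constant in $I$. A partition of unity gives $g_\varepsilon\in C(Z_\varepsilon,I)$ with
$$|g_\varepsilon(y)-\tau_y(f(y))|\le\varepsilon\qquad(y\in R).$$
Each $g_\varepsilon$ extends to $Y$. As $R$ is dense, the extensions converge uniformly when $\varepsilon\to0$. The limit $\varphi(f)$ equals $\tau_y(f(y))$ on $R$, and its graph lies in $G$. It is the only continuous function with graph in $G$.

Reflecting each $\Gamma_y$ in the diagonal, we obtain in the same way an inverse of $\varphi$. Both maps preserve order, so $\varphi$ is a lattice isomorphism. Finally, $\varphi$ determines the pair. By the density of $R$, $\mu$ satisfies \eqref{local} and so is the support map, while $\Gamma_y$ contains the graph of $t_y$.
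\end{proof}

For the ordinary product, the order was recovered from the semigroup in \cite{CCEO}. The following criterion works for all interval semigroups.

\begin{lem}\label{order}
For $f,g\in C(X,S)$, we have $f\le g$ if and only if
$$g*v=f*v*k\ \Longrightarrow\ g*v=f*v\qquad\text{for all }v,k\in C(X,S).$$
\end{lem}

\begin{proof}
If $f\le g$ and $g*v=f*v*k$, then $g*v\le f*v\le g*v$.

Suppose that $f\not\le g$. We first find a nonempty open set $V\subset\{g<f\}$ and a continuous $k:V\to I$ with $g=f*k$ on $V$. If $\{g<e<f\}$ is nonempty for some idempotent $e$, let $V$ be this set and $k=g$. Otherwise, choose $c$ with $V=\{g<c<f\}$ nonempty. On $V$, both $f$ and $g$ then take values in the block containing $c$. In the coordinate of this block, put $k=g/f$, or $k=1-f+g$ if the block is nilpotent.

Now take $v$ with support in $V$ and $v(x)=1$ for some $x$, and extend $k$ from the support of $v$ to $X$. Then $g*v=f*v*k$, while $g*v$ and $f*v$ differ at $x$.
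\end{proof}

\begin{proof}[Proof of Theorem~\ref{tnorm}]
(1) By Lemma~\ref{order}, a semigroup isomorphism $\varphi$ is a lattice isomorphism. By Theorem~\ref{iso}, $\mu$ is a homeomorphism, and for $y$ in a dense set $R$ the map $t_y$ is a homeomorphism with $\varphi(f)(y)=t_y(f(\mu(y)))$. Applying $\varphi$ to constants, we see that these $t_y$ are isomorphisms $S\to S'$. Conversely, an isomorphism $S\to S'$ is an increasing homeomorphism, by the case of one-point spaces. So it induces an isomorphism $C(X,S)\to C(X,S')$.

\smallskip
{\em Necessity in} (2). Let $\varphi$ be nonstandard, and choose $y_0$, $c$, $r$, $s$ with $t_{y_0}(c-)<r<s<t_{y_0}(c+)$. Put $a=\varphi^{-1}(r)$, $b=\varphi^{-1}(s)$, and $Z=\{a<b\}$. Then $X=\beta Z$ by Lemma~\ref{key}, and $Z\ne X$ by \eqref{inside}. So $1/(b-a)$ is unbounded on $Z$. Identifying $X$ with $Y$, we obtain (a) if $S$ is flexible.

Assume that $S$ is not flexible. Its idempotents then form a nowhere dense set, so we may choose $r$ and $s$ in one block $B$. For $y\in R$,
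$$a(\mu(y))=t_y^{-1}(r),\qquad b(\mu(y))=t_y^{-1}(s).$$
As $b-a$ is not constant, one of these automorphisms $t_y$ is nontrivial.

An increasing automorphism of $\max(r+s-1,0)$ fixes $1-1/n$, the largest element whose $n$th power is $0$. It therefore fixes the powers $1-j/n$, and is the identity. Thus there is only one increasing isomorphism from $B$ onto any given block $B'$. Consequently, for $y\in R$, the number $(b-a)(\mu(y))$ depends only on the block $B'=t_y^{-1}(B)$, and is at most the length of $B'$. These numbers can accumulate only at $0$. By density, $b-a$ takes no other positive values, so it is locally constant on $Z$. The integer part of $1/(b-a)$ gives (b).

\smallskip
{\em Sufficiency in} (2). We adapt the construction in \cite{A}. Let $K=[e,e']$ be a block or a nondegenerate interval of idempotents. Identify it with $I$ so that $*$ becomes the product, the minimum, or $\max(r+s-1,0)$. For $u\ge1$, let $\theta_u$ be the identity off $K$. On $K$, let it be $c\mapsto c^u$ in the first two cases, and $c\mapsto\max(0,1-u(1-c))$ in the third. By the structure of $S$, $\theta_u$ is a nondecreasing endomorphism, jointly continuous in $(u,c)$. In the first two cases it is an automorphism with jointly continuous inverse. As $u\to\infty$, it converges pointwise to a map that is discontinuous at $e'$.

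Given an unbounded continuous $u:Z\to[1,+\infty)$, define on $C(\beta Z,S)$
$$\Phi(f)=\bigl(z\mapsto\theta_{u(z)}(f(z))\bigr)^\beta.$$
This is a $*$-preserving lattice homomorphism. At each $y$ with $u^\beta(y)=+\infty$, its function $t_y$ is $\lim_{u\to\infty}\theta_u$, which is discontinuous. In case (a) we can choose $K$ of one of the first two types, and then $\Phi$ is a nonstandard automorphism.

In case (b), take $u$ with values in the positive integers, and let $\theta_u$ be instead the $u$th iterate of a nontrivial automorphism $\theta$. All orbits of $\theta$ are monotone, so the iterates converge pointwise. The limit fixes $0$ and $1$, and its values are fixed points of $\theta$. It is not onto, hence not continuous. Again $\Phi$ is a nonstandard automorphism.

\smallskip
(3) Necessity follows from Theorem~\ref{main}. For sufficiency, let $X=\beta Z\supset Y$, and choose $u$ with $u^\beta=+\infty$ off $Z$. Define $\Phi$ as above, using any $K$. Each constant $c$ is in the range of $\Phi$, since $z\mapsto\max\theta_{u(z)}^{-1}(\{c\})$ is continuous on $Z$. Moreover, $\Phi(f)(x)$ depends only on the values of $f$ near $x$. So the range is a sublattice that attains any prescribed values in $I$ at any two distinct points. By the lattice form of the Stone-Weierstrass theorem, it is dense. Thus $f\mapsto\Phi(f)|_Y$ has dense range, and it is not standard because $Y\not\subset Z$.
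\end{proof}

\end{document}
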